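\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\alg[1]{\mathbf{#1}}
\newcommand\var[1]{\mathcal{#1}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Tolerances as images of congruences]
{When a single condition makes tolerances images of congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cz\'edli and Kiss characterized the varieties whose tolerances are homomorphic images of congruences (TImC) by an infinite sequence of conditions $M(n)$. We prove that $M(k^{k^2})$ alone suffices if the variety is generated by a $k$-element algebra, $k\ge3$, and satisfies a nontrivial congruence identity. The exponent is asymptotically optimal, and no weaker idempotent Maltsev condition yields any bound. The key fact is that TImC and a nontrivial congruence identity force a cube term. It follows that TImC is decidable in this range. In contrast, it is undecidable for the polymorphism algebras of arbitrary finite relations.
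\end{abstract}

\maketitle

\section{Introduction}
A \emph{tolerance} of an algebra $\alg A$ is a reflexive and symmetric subuniverse of $\alg A^2$. Surjective homomorphisms carry congruences to tolerances. A variety $\var V$ has the property \emph{TImC} if every tolerance of every member of $\var V$ arises in this way from a congruence of a member of $\var V$. G.~Cz\'edli and G.~Gr\"atzer~\cite{CG} established this property for lattices, and I.~Chajda, G.~Cz\'edli, R.~Hala\v s and P.~Lipparini~\cite{CCHL} for varieties defined by linear identities.

G.~Cz\'edli and E.\,W.~Kiss~\cite{CK} proved that TImC is the conjunction of increasingly strong conditions $M(1),M(2),\dots$, and that finitely many of them do not suffice in general. They also showed that a congruence $n$-permutable variety with TImC is congruence permutable, and asked how TImC relates to other well-known Maltsev conditions. Parallel results on permutability and on lattices were found by H.\,P.~Gumm~\cite{Gumm} and by H.\,P.~Gumm and R.~Freese~\cite{GF}, who studied when the free algebra functor weakly preserves pullbacks of surjections. By Lemma~\ref{squares} below, that property is equivalent to TImC.

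The criterion of \cite{CK} is not a finite test, even for the variety generated by a given finite algebra. We determine exactly which idempotent Maltsev conditions reduce it to one $M(n)$, with $n$ depending only on the size of the algebra, and how large this $n$ must be. The proof also gives an answer to the question above. The last two sections deal with decidability and with the effect of an arbitrary idempotent Maltsev condition.

\section{Characterizing TImC by a single condition}
Let $\bar x$ stand for the list $x_1,y_1,\dots,x_n,y_n$, and $\bar x'$ for $y_1,x_1,\dots,y_n,x_n$. A variety satisfies $M(n)$ if for each of its identities of the form
\[f(x_1,x_1,\dots,x_n,x_n)\approx g(x_1,x_1,\dots,x_n,x_n)\]
it has a $4n$-ary term $h$ with $h(\bar x,\bar x)\approx f(\bar x)$ and $h(\bar x',\bar x)\approx g(\bar x)$. By \cite[Theorems 2.1 and 2.2]{CK}, TImC holds iff all $M(n)$ hold, and $M(n+1)$ implies $M(n)$. We use these two facts freely.

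A variety \emph{satisfies a nontrivial congruence identity} if the congruence lattices of its members satisfy an identity that fails in some lattice. Every congruence modular variety does so. No restriction is placed on the number or the arities of the basic operations.

\begin{theorem}\label{main}
Let $k\ge3$, and let $\var V$ be generated by an algebra with at most $k$ elements. If $\var V$ satisfies a nontrivial congruence identity, then the following are equivalent.
\begin{enumeratei}
\item $\var V$ has TImC.
\item $\var V$ satisfies $M(k^{k^2})$.
\end{enumeratei}
\end{theorem}

For a term $t$ with variable set $X$ and for $S\subseteq X$, let $t[S]$ be the binary term obtained by writing $y$ for the variables in $S$ and $x$ for the others. We call $t$ a \emph{$d$-cube term} if $X=S_1\cup\dots\cup S_d$ for some sets with $t[S_i]\approx x$. Up to identifying variables and adding fictitious ones, this is the notion of J.~Berman et al.~\cite{BIMMVW}. For instance, a $d$-ary near-unanimity term is a $d$-cube term.

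Let $N(k)$ be the least $n$ such that $M(n)$ implies TImC for all varieties as in Theorem~\ref{main}. Define $N_d(k)$ in the same way, with a $d$-cube term in place of the congruence identity.

\begin{theorem}\label{sharp}\
\begin{enumeratei}
\item $N(k)=k^{(1+o(1))k^2}$ as $k\to\infty$.
\item For fixed $d\ge3$, $N_d(k)=\frac14k^{d-1}+O(k^{d-3/2})$.
\item For every $n$, some three-element algebra with a semilattice operation generates a variety that satisfies $M(n)$ but not TImC.
\end{enumeratei}
\end{theorem}

The lower bounds in (i) and (ii) come from algebras with near-unanimity terms. Behind Theorem~\ref{main} lies the following structural result, whose first two parts need no finiteness.

\begin{theorem}\label{structure}
Let $\var V$ satisfy a nontrivial congruence identity.
\begin{enumeratei}
\item If $\var V$ satisfies $M(2)$, then it is congruence modular.
\item If $\var V$ has TImC, then it has a cube term.
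\item If $\var V$ has TImC and is generated by a $k$-element algebra, then it has a $(k^2-k+2)$-cube term. This dimension is best possible for every $k\ge2$.
\end{enumeratei}
\end{theorem}

\section{Proving the upper bounds}
For a term $f$ over $X$ and a map $\sigma\colon X\to X'$, let $f^\sigma$ be the term over $X'$ obtained by renaming the variables. A \emph{square} consists of surjections $\pi\colon X\to Z$ and $\rho\colon Y\to Z$ of finite nonempty sets, together with
\[P=\{(v,w)\in X\times Y:\pi(v)=\rho(w)\}\]
and its projections $\pr_X,\pr_Y$. Terms $f$ over $X$ and $g$ over $Y$ \emph{match} if $f^\pi\approx g^\rho$. An \emph{amalgam} of them is a term $h$ over $P$ with $h^{\pr_X}\approx f$ and $h^{\pr_Y}\approx g$; in \cite{GF} it is called an ancestor term. The square is \emph{amalgamable} if any two matching terms have an amalgam. It is \emph{elementary} if $|X|=|Y|=|Z|+1$.

\begin{lemma}\label{squares}
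The following hold in every variety.
\begin{enumeratei}
\item Under $M(n)$, a square is amalgamable if $|Z|\le n$ and the fibers of $\pi$ and $\rho$ have at most two elements.
\item Under $M(n)$, every square with $|P|\le n$ is amalgamable.
\item TImC holds iff all elementary squares are amalgamable, iff all squares are.
\end{enumeratei}
\end{lemma}

\begin{proof}
Condition $M(|Z|)$ says exactly that the square with $X=Y=Z\times\{0,1\}$ is amalgamable. For (i), embed $X$ and $Y$ into $Z\times\{0,1\}$ over $Z$, amalgamate there, and rename the variables by retractions onto $X$ and $Y$ over $Z$.

Now suppose that the elementary squares with $|P|\le n$ are amalgamable. We show by induction on $|P|-|Z|$ that all squares with $|P|\le n$ are. This is trivial if $\pi$ or $\rho$ is bijective. So, by symmetry, we may assume that $\pi$ is a composite $X\to X'\to Z$ of two non-bijective surjections. First amalgamate $g$ with the renaming of $f$ over $X'$. This gives a term over a set $P'$ with $|P'|<|P|$. Then amalgamate this term with $f$ in the square $X\to X'\leftarrow P'$, whose set of pairs can be identified with $P$. The induction hypothesis covers both steps. Together with (i), this proves (ii) and (iii).
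\end{proof}

From here through Lemma~\ref{scale}, \emph{$\var V$ satisfies $M(2)$ and all terms are idempotent}. Note that an amalgam of idempotent terms is idempotent. Let $F$ be the set of idempotent terms in $x,y$, modulo the identities of $\var V$.

An equality $f[S]=g[T]$, where $S$ and $T$ are nonempty proper subsets, says that $f$ and $g$ match over $Z=\{x,y\}$. Passing to an amalgam $h$ will be called \emph{gluing along} this element of $F$. We then identify subsets of $X$ and $Y$ with their preimages in $P$. Thus $S=T$, and $h[U]=f[U]$ and $h[V]=g[V]$ for $U\subseteq X$ and $V\subseteq Y$. By Lemma~\ref{squares}(i), ternary terms can always be glued.

For $a,b,c\in F$ we define three relations, each by the existence of a term $t$ and sets of its variables as follows:
\begin{align*}
a\preceq b&:\quad t[S]=a,\ t[T]=b,\ S\subseteq T;\\
b\in a\oplus c&:\quad t[S]=a,\ t[T]=c,\ t[S\cup T]=b,\ S\cap T=\emptyset;\\
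a\sim b&:\quad t[S]=a,\ t[T]=b,\ t[Q]=x,\ S\setminus Q=T\setminus Q.
\end{align*}
The relation $\sim$ is reflexive and symmetric. In the first two relations, $t$ can be taken to be ternary, with one variable in each of the three parts determined by $S$ and $T$. In particular, $a\preceq b$ iff $a=t(x,x,y)$ and $b=t(x,y,y)$ for some $t$. Hence idempotent terms preserve $\preceq$. Also $x\preceq a$ and $a\in a\oplus x$ for all $a$, and $c\preceq b$ iff $b\in a\oplus c$ for some $a$. Put
\[K_1=\{a\in F:a\preceq x\},\qquad
K_{j+1}=\bigcup\{a\oplus c:a\in K_j,\ c\in K_1\}.\]
Then $K_1\subseteq K_2\subseteq\cdots$.

\begin{lemma}\label{calculus}\
\begin{enumeratei}
\item The relation $\preceq$ is transitive, and $a\preceq b\in K_j$ implies $a\in K_j$.
\item If $a\in K_i$ and $c\in K_j$, then $a\oplus c\subseteq K_{i+j}$.
\item If $b\in a\oplus c$ and $c\in K_1$, then $a\sim b$, witnessed by a $5$-ary term with $|S|=2$.
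\item $b\in K_{j+1}$ iff $a\sim b$ for some $a\in K_j$.
\item If $a\sim a'$, $b\sim b'$ and $c\sim c'$, then $a(b,c)\sim a'(b',c')$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Suppose $b\in a\oplus c$ and $c\in c_1\oplus c_2$. Gluing ternary witnesses along $c$ gives a term $h$ and disjoint sets $S,T_1,T_2$ that represent $a,c_1,c_2$ and whose union represents $b$. So $a'=h[S\cup T_1]$ satisfies $a'\in a\oplus c_1$ and $b\in a'\oplus c_2$. This proves transitivity and, by induction on $j$, part (ii).

Suppose $a\preceq b$ and $b\in c_1\oplus c_2$. Gluing along $b$ gives $h$ and sets $S\subseteq T_1\cup T_2$ with $T_1\cap T_2=\emptyset$, $h[S]=a$ and $h[T_i]=c_i$. The terms $a_i=h[S\cap T_i]$ satisfy $a_i\preceq c_i$ and $a\in a_1\oplus a_2$. The rest of (i) follows by induction on $j$.

For (iii), glue ternary witnesses of $b\in a\oplus c$ and $c\preceq x$ along $c$. The amalgam has $1+2\cdot2$ variables, and the set representing $c$ lies inside a set $Q$ representing $x$. This also gives one direction of (iv). Conversely, let $t,S,T,Q$ witness $a\sim b$ with $a\in K_j$. Then $t[Q\setminus S]\in K_1$, so $b\preceq t[S\cup Q]\in K_{j+1}$.

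For (v), take witnesses $t_i,S_i,T_i,Q_i$ over sets $X_i$, $i=1,2,3$. Let $t$ be the term over $X_1\times X_2\times X_3$ obtained by substituting disjoint copies of $t_2$ into $t_1$, and then disjoint copies of $t_3$ into the result. Put
\[S=\{(u,v,w):(u\notin S_1\text{ and }v\in S_2)\text{ or }(u\in S_1\text{ and }w\in S_3)\},\]
and define $T$ likewise from the $T_i$. Let $Q$ consist of the triples with $u\in Q_1$, $v\in Q_2$ or $w\in Q_3$. Idempotence gives $t[S]=a(b,c)$, $t[T]=a'(b',c')$ and $t[Q]=x$. Clearly $S\setminus Q=T\setminus Q$.
\end{proof}

A \emph{Hobby--McKenzie term} is an idempotent term $t$ such that for every nonempty set $I$ of its variables there is an identity $t[S]\approx t[T]$ with $S\cap I=\emptyset\ne T\cap I$. By D.~Hobby and R.~McKenzie~\cite[Lemma 9.5]{HM} and K.\,A.~Kearnes and E.\,W.~Kiss~\cite[Theorems 2.16 and 7.15]{KK}, the following properties of a variety are equivalent: having such a term, satisfying an idempotent Maltsev condition that fails in semilattices, and satisfying a nontrivial congruence identity.

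\begin{lemma}\label{HMlemma}
If $\var V$ has an $s$-ary Hobby--McKenzie term $t$, then $y\in K_{2^s}$.
\end{lemma}

\begin{proof}
We find sets $S_j$ of $j$ variables with $t[S_j]\in K_{2^j}$, starting with $S_0=\emptyset$. For $j<s$, take $I$ to be the complement of $S_j$. We get $t[S]=t[T]$ with $S\subseteq S_j$ and some $v\in T\setminus S_j$. Then $t[\{v\}]\preceq t[T]=t[S]\preceq t[S_j]$. By Lemma~\ref{calculus}(i) and (ii), $S_{j+1}=S_j\cup\{v\}$ is suitable. Finally, $t[S_s]=y$.
\end{proof}

\begin{lemma}\label{cube}
If $y\in K_m$ and $M(5\cdot2^m)$ holds, then $\var V$ has an $(m+1)$-cube term.
\end{lemma}

\begin{proof}
We claim that for $j\le m$ and $b\in K_j$ there are a term $t$ and sets with
\[t[U]=b,\qquad U\subseteq Q_1\cup\dots\cup Q_j,\qquad t[Q_1]=\dots=t[Q_j]=x.\]
For $j=1$ this is the definition. Let $j<m$ and $b\in a\oplus c$, where $a\in K_j$ and $c\in K_1$. Take such a witness for $a$. Identify the variables that have the same membership pattern in $U,Q_1,\dots,Q_j$, and add a fictitious variable for each missing pattern consistent with $U\subseteq\bigcup Q_i$. Now $U$ and its complement are nonempty and have at most $2^j$ elements each. By Lemma~\ref{squares}(ii), we can glue this term along $a$ to the witness of $a\sim b$ from Lemma~\ref{calculus}(iii). In the amalgam, $b$ is represented by $T\subseteq S\cup Q=U\cup Q$. The claim follows with $Q_{j+1}=Q$.

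For $b=y$ and $j=m$, the complement of $U$ also represents $x$. Together with $Q_1,\dots,Q_m$, it covers all variables.
\end{proof}

The next lemma makes the bound independent of the Hobby--McKenzie term.

\begin{lemma}\label{scale}
Let $\var V$ be generated by an algebra $\alg A$ with at most $k$ elements. If $y$ lies in some $K_m$, then $y\in K_{k^2-k+1}$.
\end{lemma}

\begin{proof}
Choose $m$ minimal. For distinct $u,v\in A$, let $\sigma(u,v)$ be the least $i$ such that $a(u,v)=v$ for some $a\in K_i$. We show that $\sigma$ takes each of the values $2,\dots,m$. This gives $m-1\le k(k-1)$.

Fix $1\le j<m$. Let $L$ be the set of members of $F$ joined to $y$ by a $\sim$-path of length $m-j-1$. By Lemma~\ref{calculus}(iv), there is an $e\in L\cap K_{j+1}$, whereas $L\cap K_j=\emptyset$ by the minimality of $m$. For all $a,b,c\in F$ we have
\begin{equation}\label{closure}
a,c\in L\implies a(b,c)\in L,\qquad
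a,b\in K_j\implies a(b,c)\in K_j.
\end{equation}
The first implication follows from Lemma~\ref{calculus}(v) and $y(b,y)=y$. By parts (iv) and (v) of that lemma, it suffices to prove the second for $j=1$. In that case there is a $t$ with $a=t(x,x,y)$ and $x=t(x,y,y)$, and
\[a(b,c)\preceq a(x,c)=t(x,x,c)\preceq t(x,c,c)=x.\]

Write $\langle u,v\rangle=\{a(u,v):a\in F\}$. Consider the pairs $(b,c)\in K_j\times L$ for which $b$ and $c$ agree on as many points of $A^2$ as possible. Among these pairs and the points $p$ with $b(p)\ne c(p)$, make a choice that minimizes $|\langle b(p),c(p)\rangle|$. Put $u=b(p)$ and $v=c(p)$.

Suppose $a(u,v)=v$ with $a\in K_j$. By \eqref{closure}, the pair $(a(b,c),c)$ lies in $K_j\times L$. Its members agree at $p$ and wherever $b$ and $c$ do, a contradiction. Hence $\sigma(u,v)>j$.

The pair $(b,e(b,c))$ also lies in $K_j\times L$, and its members agree wherever $b$ and $c$ do. By maximality they agree nowhere else, so they differ at $p$. Since $\langle u,e(u,v)\rangle\subseteq\langle u,v\rangle$, minimality forces equality. Thus $v=w(u,e(u,v))$ for some $w\in F$. As $w(x,e)\preceq w(e,e)=e$, we have $w(x,e)\in K_{j+1}$. Hence $\sigma(u,v)=j+1$.
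\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}, except for sharpness]
Parts (ii) and (iii) follow from Lemmas~\ref{HMlemma}--\ref{scale}.

For (i), regard the idempotent terms of $\var V$ as operation symbols, and let $\Sigma$ be the set of identities they satisfy. Its \emph{derivative} $\Sigma'$ is obtained by declaring, whenever $t[Q]\approx x$, that $t$ is independent of the variables in $Q$. T.~Dent, K.\,A.~Kearnes and \'A.~Szendrei~\cite{DKS} proved that $\Sigma'\models x\approx y$ implies congruence modularity. By definition, $\Sigma'$ identifies every member of $K_1$ with $x$, and it identifies $a$ with $b$ whenever $a\sim b$. So Lemmas~\ref{calculus}(iv) and~\ref{HMlemma} give $\Sigma'\models x\approx y$.
\end{proof}

We return to arbitrary terms. A $d$-cube term yields a $d$-edge term by \cite[Theorem 2.12]{BIMMVW}. By K.\,A.~Kearnes and \'A.~Szendrei~\cite[Theorem 3.5]{KS}, it therefore yields, for each $1\le \kappa<d$, a \emph{parallelogram term} $q$. This term satisfies
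\begin{align*}
q(x,x,y;\,y,\dots,y,z,y,\dots,y)&\approx y\quad\text{for }i\le\kappa,\\
q(y,x,x;\,y,\dots,y,z,y,\dots,y)&\approx y\quad\text{for }i>\kappa,
\end{align*}
where $z$ occupies the $i$-th of the last $d$ places.

\begin{lemma}\label{local}
Let $r\ge2$, and let $\var V$ be generated by an algebra $\alg A$ with at most $k$ elements and an $(r+1)$-cube term. Then $M(n)$ implies TImC whenever
\[n\ge 2+\min\bigl\{k^r,\ \tfrac14k^r+2k^{r-1/2}\bigr\}.\]
\end{lemma}

\begin{proof}
Let $f$ and $g$ match in an elementary square, and put $t=f^\pi$. For $I\subseteq A^X$ and $J\subseteq A^Y$, say that $h$ \emph{solves} $(I,J)$ if $h^{\pr_X}$ agrees with $f$ on $I$ and $h^{\pr_Y}$ agrees with $g$ on $J$. By Lemma~\ref{squares}(iii), it suffices to solve every $(I,J)$. We use induction on $|I|+|J|$.

As in \cite{Gumm}, choose right inverses $\alpha$ of $\pi$ and $\beta$ of $\rho$. Rename $f,g,t$ to terms $f',g',t'$ over $P$ by the respective maps
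\[v\mapsto(v,\beta\pi v),\qquad w\mapsto(\alpha\rho w,w),\qquad z\mapsto(\alpha z,\beta z).\]
Under $\pr_X$, the triple $(g',t',f')$ becomes $(t^\alpha,t^\alpha,f)$. Under $\pr_Y$, it becomes $(g,t^\beta,t^\beta)$. In particular, we may assume that $I$ and $J$ are nonempty.

If $|I|+|J|>r$, partition $I$ into $\kappa$ nonempty parts and $J$ into $r+1-\kappa$ nonempty parts, for a suitable $\kappa$. Let $h_i$ solve the problem with the $i$-th part removed. Then $q(g',t',f';h_1,\dots,h_{r+1})$ solves $(I,J)$.

Assume $|I|+|J|\le r$. For $v\in X$ put $\hat v=(a(v))_{a\in I}$, and define $\hat w$ similarly for $w\in Y$. Let
\[G=\{(\hat v,\hat w):(v,w)\in P\}\subseteq A^I\times A^J.\]
We must show that the pair $\bigl(f(\hat v:v\in X),\,g(\hat w:w\in Y)\bigr)$ lies in the subalgebra generated by $G$. Call $U\times V\subseteq G$ a \emph{rectangle} if $1\le|U|,|V|\le2$. Each $z\in Z$ contributes a rectangle $G_z$ to $G$, and all but at most two of these are singletons.

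Suppose that there are at most $n$ rectangles $U_s\times V_s$ such that each $G_z$ lies in one of them, with index $s(z)$. Rename the variables of $f$ by $v\mapsto(s(\pi v),\hat v)$ and those of $g$ by $w\mapsto(s(\rho w),\hat w)$. The resulting terms, over $\bigsqcup U_s$ and $\bigsqcup V_s$, match over the set of indices. They have an amalgam by Lemma~\ref{squares}(i). Its variables correspond to the elements of the sets $U_s\times V_s\subseteq G$, and its value at these elements is the required pair.

It remains to cover $G$ by $n-2$ rectangles, since two more take care of the exceptional $G_z$. One cover consists of at most $k^r$ singletons. Another consists of a maximal family of disjoint $2\times2$ rectangles, at most $k^r/4$ in number, and the remaining singletons. The remaining pairs form a bipartite graph without a $4$-cycle, so the counting argument of T.~K\H ov\'ari, V.\,T.~S\'os and P.~Tur\'an~\cite{KST} applies. Namely, the degrees $\delta_u$ of the vertices $u\in A^I$ satisfy $\sum\delta_u(\delta_u-1)\le|A^J|^2$, and the Cauchy--Schwarz inequality gives
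\[\sum\delta_u\le|A^I|+|A^J|\sqrt{|A^I|}\le2k^{r-1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $M(k^{k^2})$, and put $r=k^2-k+1\ge7$. Lemmas~\ref{HMlemma} and~\ref{scale} give $y\in K_r$. Since $5\cdot2^r\le k^r+2\le k^{k^2}$, Lemma~\ref{cube} gives an $(r+1)$-cube term, and Lemma~\ref{local} gives TImC. The converse is contained in~\cite{CK}.
\end{proof}

\section{Proving the lower bounds}
We say that a clone on $A$ \emph{has amalgams} if any two matching members have an amalgam in it. By Lemma~\ref{squares}, this means TImC for the variety it generates. Given a square, call the tuples $a\circ\pr_X$ and $b\circ\pr_Y$ in $A^P$ \emph{old}. An amalgam of $f$ and $g$ is an operation taking the prescribed values $f(a)$ and $g(b)$ at these tuples. These prescriptions are consistent when $f$ and $g$ match.

\begin{lemma}\label{trim}
Let $C$ be a clone with amalgams, and let its members of arity at most $4n$ preserve a relation $R$. Suppose that two matching members of $C$ preserve $R$, but no amalgam of them does. Then the members of $C$ that preserve $R$ form a clone whose variety satisfies $M(n)$ but not TImC.
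\end{lemma}

\begin{proof}
Condition $M(n)$ involves only operations of arity at most $4n$, and these are the same in both clones. TImC fails by Lemma~\ref{squares}(iii).
\end{proof}

Fix $r,m\ge2$ and put $\ell=\lfloor r/2\rfloor$. Let $E$ be a finite set with distinct two-element subsets $\{a_i,b_i\}$, $1\le i\le\ell$. Let $A$ be the disjoint union of $E$ and $D=\{0,1,\dots,m,\top,\bot\}$. Let $\mathcal W$ consist of the sets $\{e\}$ and $\{e,\top\}$ for $0\le e\le m$.

Given families $I_1,\dots,I_\ell$ of subsets of $X$, a \emph{cover} of $S\subseteq X$ is a possibly empty list of sets $S_s\in I_{i_s}$ whose union contains $S$. Its \emph{cost} is $\sum_s i_s$. The families form a \emph{frame} if
\begin{enumerate}[(F1)]
\item every set with a cover of cost at most $i\le\ell$ belongs to $I_i$;
\item $X$ has no cover of cost at most $r$.
\end{enumerate}
Families satisfying (F2) generate a frame by closing under (F1). Let $C$ consist of the operations $f\colon A^X\to A$ that have a frame such that
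\begin{enumerate}[(C1)]
\item $f$ sends the tuple equal to $b_i$ on $S$ and to $a_i$ elsewhere to $a_i$ if $S\in I_i$, and to $b_i$ otherwise;
\item $f(D^X)\subseteq D$, and if $p\in D^X$ and $f(p)\in W\in\mathcal W$, then $X\setminus p^{-1}(W)\in I_1$.
\end{enumerate}
We also allow the variant $A=E$, in which (C2) is omitted and $\bot$ denotes an arbitrary element of $E$.

\begin{lemma}\label{frames}
$C$ is a clone with amalgams. It contains an $(r+1)$-ary near-unanimity operation, but no $r$-cube operation.
\end{lemma}

\begin{proof}
Put $E_i=\{a_i,b_i\}$. Membership in $C$ means preserving the sets $E_i$ and the relations
\begin{align*}
&(E_{i_1}\times\dots\times E_{i_j}\times E_i)\setminus\{(a_{i_1},\dots,a_{i_j},b_i)\}&&(j\ge0,\ \textstyle\sum i_s\le i),\\
&(E_{i_1}\times\dots\times E_{i_j})\setminus\{(a_{i_1},\dots,a_{i_j})\}&&(j\ge1,\ \textstyle\sum i_s\le r),\\
&(E_1\times D)\setminus(\{b_1\}\times W)&&(W\in\mathcal W).
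\end{align*}
So $C$ is a clone. Note that the rules (C1) for different $i$ overlap only at constant tuples, where they agree.

For $|X|=r+1$, use the frame $I_i=\{S:|S|\le i\}$. Define an operation by (C1), by the near-unanimity law, and as $\bot$ on all other tuples. It belongs to $C$. On the other hand, $f[S]=x$ implies $S\in I_1$, so (F2) excludes $r$-cube operations.

Let $f,g\in C$ match, with frames $(I_i^f)$ and $(I_i^g)$. Consider the preimages in $P$ of the members of both frames, with their original costs. Suppose that $\pr_X^{-1}(S)$ has a cover in which the sets from $Y$ have total cost $c\le\ell$. We claim that $S$ has a cover of the same total cost in the frame of $f$. This is clear if $c=0$. Otherwise, let $V\subseteq Y$ be the union of those sets, and put $Z_0=\{z:\rho^{-1}(z)\subseteq V\}$. Then $\rho^{-1}(Z_0)\in I_c^g$, and so $\pi^{-1}(Z_0)\in I_c^f$ because $f$ and $g$ match. Every element of $S$ missed by the sets from $X$ lies in $\pi^{-1}(Z_0)$. This proves the claim. The same holds with $X$ and $Y$ interchanged.

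In a cover of $P$ of cost at most $r$, one of the two sides would contribute at most $\ell$. By the claim there is no such cover, so the preimages generate a frame on $P$. Again by the claim, rule (C1) for this frame gives the prescribed values on old tuples. Define $h$ by (C1), by the prescribed values on old tuples, and as $\bot$ elsewhere. It inherits (C2) from $f$ and $g$, so it is an amalgam in $C$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{structure}]
Apply Lemma~\ref{frames} with $A=E$, $|E|=k$ and $r=k^2-k+1$, so that $\ell=\binom k2$.
\end{proof}

Without TImC, the least dimension of a cube term is not bounded in terms of $k$. The bounds of A.~Kazda and D.~Zhuk~\cite{KZ}, which likewise involve the number of pairs of elements, also depend on the arities of the basic operations.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bounds are Theorem~\ref{main} and Lemma~\ref{local}. For the lower bounds in (i) and (ii), take the clone $C$ on $E\cup D$. Put $B=\{1,\dots,m\}$ and
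\[R=B^r\ \cup\ \bigl(\{0,\top\}^r\setminus\{(\top,\dots,\top)\}\bigr)\ \cup\ \{v\in D^r:\text{some }v_s=\bot\}.\]
Suppose that a member of $C$, applied to the rows of a matrix with columns in $R$, produces $o\notin R$. We claim that
\begin{equation}\label{violation}
o=(\top,\dots,\top),\ \text{and every member of $B^r$ is a column.}
\end{equation}
By (C2) and (F2), whenever $o_s\in W_s\in\mathcal W$ for all $s$, some column lies in $W_1\times\dots\times W_r$. No $o_s$ is $\bot$. Take $W_s=\{0,\top\}$ if $o_s=\top$, and $W_s=\{o_s\}$ otherwise. Since $o$ is not a column, some $o_s$ equals $\top$. The column obtained then has no entry $\bot$ and is not in $B^r$, so it lies in $\{0,\top\}^r$. Hence so does $o$, which forces $o=(\top,\dots,\top)$. Finally, each $e\in B^r$ is the only member of $R$ in $\prod_s\{e_s,\top\}$. This proves \eqref{violation}.

Consequently, a member of $C$ preserves $R$ if its arity is less than $m^r$; this includes the near-unanimity operation. It also preserves $R$ if it takes the value $\top$ at fewer than $r$ tuples, because the rows in \eqref{violation} are distinct.

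Let $X=Y=R\sqcup\{z_1,z_2\}$, and let $\pi=\rho$ identify $z_1$ with $z_2$. Define $p_1,\dots,p_r\in D^X$ by $p_s(v)=v_s$ for $v\in R$ and $p_s(z_i)=i$. Give cost $1$ to the complements of the sets $p_s^{-1}(\{e,\top\})$, $0\le e\le m$. To check (F2), we satisfy any $r$ conditions of the form $v_s\in\{e,\top\}$ by some $v\in R$. If some coordinate is not mentioned, put $\bot$ there and $\top$ elsewhere. Otherwise the conditions are $v_s\in\{e_s,\top\}$ for $1\le s\le r$. If no $e_s$ is $0$, take $v=(e_1,\dots,e_r)$. If some $e_s$ is $0$, put $0$ in that coordinate and $\top$ elsewhere.

Let $f$ and $g$ obey (C1) for the generated frame. Put $f(p_1)=\top$ and $g(p_2)=\dots=g(p_r)=\top$, and let all their other values be $\bot$. Then $f$ and $g$ are matching members of $C$ that preserve $R$. An amalgam sends each of the rows
\[p_1\circ\pr_X,\ p_2\circ\pr_Y,\ \dots,\ p_r\circ\pr_Y\]
to $\top$. The columns of this matrix are the members of $R$ and the tuples $(i,j,\dots,j)\in B^r$ with $i,j\in\{1,2\}$. So no amalgam preserves $R$.

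By Lemma~\ref{trim}, both $N(k)$ and $N_{r+1}(k)$ are at least $m^r/4$, where $k=|E|+m+3$. For (ii), take $r=d-1$ and fix $E$, so that $m=k-O(1)$. For (i), take $m=\lceil k/\ln k\rceil$ and $r=|E|(|E|-1)+1=(1-o(1))k^2$.

We turn to (iii). Let $A$ be the chain $\bot<0<1$. Call a nonempty set $S\subseteq X$ the \emph{support} of $f\colon A^X\to A$ if $f(0,\dots,0)=0$, $f$ depends only on the variables in $S$, and $f$ takes the value $\bot$ whenever one of these variables does. There is at most one such set. Let $C$ consist of the meets of variables, together with all operations that have a support and omit the value $1$. This is a clone, and the support of $f^\sigma$ is the image under $\sigma$ of the support of $f$.

Let $f,g\in C$ match. Their supports $S_f,S_g$ have the same image in $Z$, so $S=P\cap(S_f\times S_g)$ projects onto both. Since $f$ and $g$ agree at $(1,\dots,1)$, either both are meets or both omit $1$. In the first case the meet over $S$ is an amalgam. In the second, observe that old tuples agreeing on $S$ have the same prescribed value. This is clear for tuples from the same side. If $a\circ\pr_X$ and $b\circ\pr_Y$ agree on $S$, then some $c\in A^Z$ has $a=c\circ\pi$ on $S_f$ and $b=c\circ\rho$ on $S_g$, whence $f(a)=g(b)$. Let $h(p)=0$ if $p$ agrees on $S$ with an old tuple of prescribed value $0$, and let $h(p)=\bot$ otherwise. This is an amalgam with support $S$. Thus $C$ has amalgams.

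Put $s=4n+1$ and
\[R=\{(u,u_1,\dots,u_s):\text{some }u_i=\bot,\text{ or }u_i\wedge u_j=u\text{ for all }i\ne j\}.\]
Meets preserve $R$. Suppose another $f\in C$ violates it, on rows $p,p_1,\dots,p_s$. Then $f(p)=\bot$ and all $f(p_i)=0$. On the support of $f$, the rows therefore avoid $\bot$ and satisfy $p_i\wedge p_j=p\ne p_i$ for $i\ne j$. So the support contains $s$ disjoint nonempty sets, namely the sets where the $p_i$ exceed $p$. Hence $f$ has arity at least $s$, and it takes the value $0$ at $s$ or more tuples other than $(0,\dots,0)$.

Now let $Z=\{0,\dots,s\}$ and $X=Y=Z\times\{0,1\}$. For $1\le i\le s$, let $p_i$ be the characteristic function of $\{(0,0),(0,1),(i,0)\}$. Let $f$ be $0$ at the zero tuple and at $p_1$, and let $g$ be $0$ at the zero tuple and at $p_2,\dots,p_s$. Let their other values be $\bot$. These members of $C$ match and preserve $R$. An amalgam sends $p_1\circ\pr_X,p_2\circ\pr_Y,\dots,p_s\circ\pr_Y$ to $0$. Any two of these tuples meet in the characteristic function of the fiber over $0$, which is an old tuple with prescribed value $\bot$. So no amalgam preserves $R$, and Lemma~\ref{trim} applies.
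\end{proof}

\section{Applications}

\begin{corollary}
A congruence distributive variety with TImC has a near-unanimity term. If the variety is generated by a $k$-element algebra, $k\ge2$, then the term can be chosen of arity $k^2-k+2$, and this is best possible.
\end{corollary}

\begin{proof}
For $d\ge3$, congruence distributivity and a $d$-cube term give a $d$-ary near-unanimity term, by \cite[Theorems 2.12 and 4.4]{BIMMVW}. Apply Theorem~\ref{structure} and Lemma~\ref{frames}.
\end{proof}

A finite algebra may be given by finitely many operation tables. It may also be given as $(A;\Pol R)$, where $\Pol R$ is the clone of operations preserving a relation $R$. In either case its term operations of any given arity can be listed, so each $M(n)$ is decidable. Hence Theorem~\ref{main} has the following consequence.

\begin{corollary}\label{decidable}
For both forms of input, TImC is decidable for the varieties generated by finite algebras that satisfy a nontrivial congruence identity.
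\end{corollary}

For the second form of input, the hypothesis on the variety cannot be omitted.

\begin{theorem}\label{undecidable}
No algorithm decides, given a relation $R$ on a finite set $A$, whether $(A;\Pol R)$ generates a variety with TImC.
\end{theorem}

Let $\Theta$ be a finite nonempty set with binary relations $H_3$ and $H_5$. A \emph{tiling} is a map $\{0,1,\dots\}^2\to\Theta$ under which horizontally consecutive values lie in $H_3$ and vertically consecutive values lie in $H_5$. By compactness, one exists iff all finite squares can be tiled. This is undecidable by R.~Berger~\cite{Berger}. The idea of reading a tiling from two $p$-adic valuations comes from R.~Greenfeld and T.~Tao~\cite{GT}. For related reductions, to polymorphism conditions and to amalgamation, see A.~Larrauri~\cite{Larrauri} and J.~Rydval~\cite{Rydval}.

A \emph{weight} on a finite set $X$ is an additive map $\mu$ from its subsets to $\mathbb Z_{15}$. A \emph{coloring} assigns to each $W\subseteq X$ a triple
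\[(\theta(W),u_3(W),u_5(W))\in\Gamma=\Theta\times\mathbb Z_9^*\times\mathbb Z_{25}^*.\]
A \emph{test} is a list $(W_1,\dots,W_{10})$ of pairwise disjoint, possibly empty subsets of $X$. We write $W^j=W_1\cup\dots\cup W_j$. Below, $p$ and $q$ range over $\{3,5\}$. The coloring \emph{passes} the test, with respect to $\mu$, if the following hold.
\begin{enumerate}[(T1)]
\item If $j\le2$ and $\mu(W^j)\not\equiv0\pmod q$, then $u_q(W^j)\equiv\mu(W^j)\pmod q$.
\item If $u_q(W_i)=u_q(W_1)$ and $u_q(W_1\cup W_i)\not\equiv u_q(W_1)\pmod q$ for all $q$ and all $i\ge2$, then for all $p,q$,
\[(\theta(W_1),\theta(W^p))\in H_p\quad\text{and}\quad u_q(W^{2p})\not\equiv u_q(W^p)\pmod q.\]
\end{enumerate}

\begin{lemma}\label{tiles}
If a tiling exists, then every weight admits a coloring that passes all tests. Conversely, if for every $n$ the weight $|W|\bmod15$ on $\{1,\dots,n\}$ admits such a coloring, then a tiling exists.
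\end{lemma}

\begin{proof}
Lift the weights of the singletons to positive integers, and let $\lambda(W)$ be the sum of the lifts over $W$. For $W\ne\emptyset$, let $\nu_q$ be the exponent of $q$ in $\lambda(W)$. Put $u_q(W)=\lambda(W)/q^{\nu_q}\bmod q^2$, and let $\theta(W)$ be the tile at $(\nu_3,\nu_5)$. Color $\emptyset$ arbitrarily. Clearly (T1) holds.

Under the hypothesis of (T2), all $W_i$ are nonempty. Moreover, all $\lambda(W_i)$ have the same $q$-adic valuation $\nu$, since otherwise some $\lambda(W_1\cup W_i)$ would have the same last nonzero digit in base $q$ as its two summands. Hence
\[\lambda(W^j)/q^\nu\equiv j\,u_q(W_1)\pmod{q^2}.\]
For $j\in\{p,2p\}$, the valuation of $\lambda(W^j)$ is thus $\nu+1$ if $p=q$, and $\nu$ otherwise. In both cases $u_q(W^{2p})\equiv2u_q(W^p)\pmod q$. This proves (T2).

Conversely, let $m\ge10$. For large $n$, Ramsey's theorem gives an $m$-element set on whose subsets the color depends only on the size. Write $\theta(a)$ and $u_q(a)$ for its components at size $a$. Call $a\le m/2$ \emph{good} if $u_q(2a)\not\equiv u_q(a)\pmod q$ for both $q$. By (T1), $1$ is good. If $a$ is good and $10a\le m$, apply (T2) to ten disjoint $a$-element sets. It shows that $pa$ is good and $(\theta(a),\theta(pa))\in H_p$. Therefore $(i,j)\mapsto\theta(3^i5^j)$ tiles a square whose size tends to infinity with $m$.
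\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
A \emph{system} on $X$ consists of a weight $\mu$, sets $G_1(U),G_2(U)$ of $10$-tuples of subsets of $X$ for each $U\subseteq X$, and colorings $\gamma_{U,V}$ for all $U,V\subseteq X$. We require that $\gamma_{U,V}$ pass every test in $G_1(U)\cap G_2(V)$.

Let $A$ be the disjoint union of $A_0=\{0,1\}^{12}$ and $A_1=\mathbb Z_{15}\times\{0,1\}^2\times\Gamma$. A member of $A_0^X$ is a list $(U,V,\bar W)$ of twelve subsets of $X$, where $\bar W=(W_1,\dots,W_{10})$. The \emph{code} of a system is the operation
\[(U,V,\bar W)\mapsto\bigl(\mu(U),\ [\bar W\in G_1(U)],\ [\bar W\in G_2(V)],\ \gamma_{U,V}(W_1)\bigr)\in A_1,\]
where brackets denote truth values, and each argument from $A_1$ is read as the zero vector of $A_0$. Substituting projections and codes into a code amounts to taking preimages of subsets under a partial map of the variables. Preimages preserve unions and disjointness, so the result is a code. Thus the projections and the codes form a clone $C$.

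We show that $C=\Pol R$ for a computable $R$. Being a code is a conjunction of conditions, each involving the values at no more than $c$ tuples, where $c$ is an absolute constant. Put $n_0=|A|^c$, and suppose that all renamings of $f$ into $n_0$ variables lie in $C$. The value at the constant zero tuple shows that they are all codes or all projections. In the first case $f$ is a code, as any $c$ tuples factor through one such renaming. In the second case, the ternary renamings show that $\{S:f[S]=y\}$ is an ultrafilter. The renamings into $|A|$ variables then show that $f$ is the projection onto its generating point. So we can take $R$ to be the set of $n_0$-ary members of $C$, viewed as a relation of arity $|A|^{n_0}$.

Assume that a tiling exists. Matching projections have an amalgam, and a projection never matches a code. So let $f$ and $g$ be matching codes. Call a list of subsets of $P$ \emph{old} if all its members are preimages from $X$, or all are preimages from $Y$. The two weights extend to a weight on $P$: over each $z\in Z$ we only need a matrix over $\mathbb Z_{15}$ with given row and column sums of equal totals. Put $\bar W$ into $G_i(U)$ exactly when $(U,\bar W)$ is old and $f$ or $g$ prescribes this. If $(U,V)$ is not old, choose $\gamma_{U,V}$ by Lemma~\ref{tiles}. If $(U,V)$ is old, let $\gamma_{U,V}(W)$ be as prescribed when $(U,V,W)$ is old, and arbitrary otherwise.

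To see that this is a system, let $(U,V)$ be old and let $\bar W\in G_1(U)\cap G_2(V)$ be a test. The lists $(U,V)$, $(U,\bar W)$ and $(V,\bar W)$ are old, and two of them come from the same side. Hence $(U,V,\bar W)$ comes from that side, where the test is passed. The code of this system is an amalgam. Thus TImC holds.

Conversely, assume TImC. Let $X=Y=\{1,\dots,n,z_1,z_2\}$, and let $\pi=\rho$ identify $z_1$ with $z_2$. For $i=1,2$, take the system with weight $|W\cap\{1,\dots,n\}|\bmod15$ and one fixed color throughout, in which $G_i(\{z_1\})$ contains all $10$-tuples and all other sets $G_j(U)$ are empty. The two codes match, so some code is an amalgam of them. Put $U=\pr_X^{-1}(z_1)$ and $V=\pr_Y^{-1}(z_1)$. The coloring $\gamma_{U,V}$ of the amalgam passes all tests inside the copy of $\{1,\dots,n\}$ in $P$. By Lemma~\ref{tiles}, a tiling exists.
\end{proof}

\section{Idempotent Maltsev conditions and TImC}
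For an idempotent variety $\var U$, consider the varieties in which $\var U$ is interpretable and which are generated by an algebra with at most $k$ elements. Let $N_{\var U}(k)$ be the least $n$ such that $M(n)$ implies TImC for all of them, or $\infty$ if there is no such $n$. The following trichotomy shows that the hypothesis of Theorem~\ref{main} is the weakest possible of its kind.

\begin{theorem}
Let $\var U$ be an idempotent variety.
\begin{enumeratei}
\item If $\var U$ is not interpretable in distributive lattices, then $N_{\var U}(k)\le2$ for all $k$.
\item If $\var U$ is interpretable in distributive lattices but not in semilattices, then there is a constant $c$ with $\lfloor k/2\rfloor\le N_{\var U}(k)\le k^c$ for all $k\ge4$.
\item If $\var U$ is interpretable in semilattices, then $N_{\var U}(k)=\infty$ for all $k\ge3$.
\end{enumeratei}
\end{theorem}

\begin{proof}
Part (i) combines known results. By M.~Valeriote and R.~Willard~\cite{VW}, its hypothesis makes $\var U$ congruence $n$-permutable for some $n$. The argument of \cite[Theorem 5.3]{CK} uses only $M(2)$ to pass from $n$-permutability to permutability, which implies TImC. Part (iii) follows from Theorem~\ref{sharp}(iii).

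Consider (ii). Each operation symbol has only finitely many interpretations in semilattices. By compactness, some finite set of identities of $\var U$ cannot be interpreted there. So $\var U$ has a Hobby--McKenzie term, say of arity $s$. With $r=2^s$, Lemmas~\ref{HMlemma}, \ref{cube} and~\ref{local} give $N_{\var U}(k)\le\max\{5\cdot2^r,k^r+2\}$.

For the lower bound we adapt the examples in \cite{CK}. Let $n\ge1$, and take the chain $A=\{0,\dots,2n+1\}$ with its lattice operations and the constant $1$. Add two $(2n+2)$-ary operations $f$ and $g$. They take the value $1$ except at $\bar a=(0,1,\dots,2n+1)$, where $f(\bar a)=0$ and $g(\bar a)=2n+1$.

Any $2n$ elements together with $1$ form a proper subuniverse, on which $f$ and $g$ are constantly $1$. Hence every $2n$-ary term operation is a term operation of $(A;\vee,\wedge,1)$. Lattices with additional monotone operations have TImC by \cite[Corollary 4.1]{CK}, so $M(n)$ holds.

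The relation $\tau=A^2\setminus\{(0,2n+1),(2n+1,0)\}$ is a tolerance containing the pairs $(2i,2i+1)$. The operations $f$ and $g$ satisfy the premise of $M(n+1)$. A term $h$ as in its conclusion would give $(f(\bar a),g(\bar a))\in\tau$, which is false. Thus $N_{\var U}(2n+2)\ge n+1$.
\end{proof}

One natural question is not settled here: is TImC decidable for arbitrary finite algebras given by finitely many operation tables? The clones in Theorem~\ref{undecidable} are specified by relations, and we do not obtain finite generating sets for them. By Corollary~\ref{decidable}, a negative answer would have to come from varieties that satisfy no nontrivial congruence identity.

\end{document}
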